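\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notrem}[theorem]{Notation and Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\wX}{\widetilde{X}}
\DeclareMathOperator{\py}{py}
\DeclareMathOperator{\qp}{qp}
\DeclareMathOperator{\codim}{codim}

\title[Next-to-maximal quadratic persistence]{A short proof of the classification of varieties with next-to-maximal quadratic persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

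\begin{document}

\begin{abstract}
Han, Jung and Park characterized the totally real projective varieties of codimension $c\geq 3$ and degree $d$ with next-to-maximal quadratic persistence, or equivalently next-to-minimal Pythagoras number, when $d=c+2$, $c=3$, or $d\geq 2c+3$. We give a short proof of their theorem, which also covers all the remaining degrees. For $d\geq c+3$ we write down the enveloping variety of minimal degree as the graph of a real rational map. The argument uses no syzygies and no induction on the codimension, and it solves the Lifting Problem posed by these authors.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X\subset\PP^r=\PP^r_\CC$ is a nondegenerate irreducible projective variety of dimension $n$, codimension $c$ and degree $d$. One calls $X$ \emph{totally real} when $X(\RR)$ is Zariski dense in it. The \emph{Pythagoras number} $\py(X)$ of such a variety is the least $t$ for which every sum of squares of linear forms in its real homogeneous coordinate ring is a sum of $t$ squares.

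Blekherman, Sinn, Smith and Velasco \cite{BSSV} bounded this number from below by means of inner projections. Write $\pi_\Gamma(X)$ for the closure of the image of $X$ under projection from the span of $\Gamma$. The \emph{quadratic persistence} $\qp(X)$ is the least size of a linearly independent set $\Gamma\subset X$ such that $\pi_\Gamma(X)$ lies on no quadric. For totally real $X$, \cite[Theorem 1.3]{BSSV} states that
\begin{equation}\label{eq:star}\tag{$\star$}
\py(X)\geq r+1-\qp(X).
\end{equation}
The same paper describes the two extremal cases, the second only for arithmetically Cohen--Macaulay (aCM) varieties. By a \emph{divisor} on a variety we mean here a subvariety of codimension one.

\begin{thmintro}[{\cite[Theorem 1.4]{BSSV}; see also \cite{BPSV}}]\label{thm:A}
For totally real $X$, each of the equalities $\qp(X)=c$ and $\py(X)=n+1$ holds exactly when $X$ has minimal degree, that is, $d=c+1$.
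\end{thmintro}

\begin{thmintro}[{\cite[Theorem 1.5]{BSSV}}]\label{thm:B}
For totally real aCM $X$ with $d\geq c+2$, each of the equalities $\qp(X)=c-1$ and $\py(X)=n+2$ holds exactly when $d=c+2$ or $X$ is a divisor on a variety of minimal degree.
\end{thmintro}

Han, Jung and Park \cite{HJP} removed the aCM hypothesis in a large range of degrees. The aim of this paper is a simpler proof of their main theorem. We obtain it in the following stronger form, which says that Theorem \ref{thm:B} needs no aCM hypothesis once $c\geq 3$.

\begin{theorem}\label{mainthm}
Assume that $X$ is totally real and $c\geq 3$.
\begin{enumerate}[\rm (1)]
\item For $d=c+2$, one has $\qp(X)=c-1$ and $\py(X)=n+2$.
\item For $d\geq c+3$, these conditions are equivalent:
\begin{enumerate}[\rm (i)]
\item $\qp(X)=c-1$;
\item $\py(X)=n+2$;
\item $X$ is a divisor on a variety of minimal degree.
\end{enumerate}
\end{enumerate}
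\end{theorem}

Theorem 1.1 of \cite{HJP} consists of (1), together with (2) under the extra assumption that $c=3$ or $d\geq 2c+3$. The central point is (i)$\Rightarrow$(iii). In \cite{HJP} it is first proved for $c=3$, from Green's $\mathcal K_{p,1}$-theorem \cite{Green} and a study of the singularities of intersections of two quadrics. It is then lifted through inner projections, one codimension at a time. The lifting uses partial elimination ideals and Castelnuovo's theorem on varieties lying on many quadrics, which is where $d\geq 2c+3$ is needed. The Lifting Problem of \cite{HJP} asks for this step in every degree $d\geq c+3$. A further argument, with Koszul cohomology and syzygy ideals, shows that the variety of minimal degree is totally real.

We replace all of these steps by one construction. Make $c$ general real points of $X$ into coordinate points, with corresponding coordinates $x_1,\dots,x_c$, and let $z$ stand for the other coordinates. Condition (i) provides, for each pair $i<j$, a real quadric $Q_{ij}(x_i,x_j,z)$ through $X$ that has degree one in each of $x_i$ and $x_j$. Solving the equations $Q_{1j}=0$ for $x_2,\dots,x_c$ gives a totally real $(n+1)$-fold $Y\supset X$. The other $Q_{ij}$ vanish on $Y$ because a nonzero quadratic polynomial cannot have $d-c\geq 3$ roots. Setting $z=0$ then shows that $Y$ has minimal degree. Only B\'ezout's theorem and the general position theorem are used.

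The construction has a classical model. Points in linearly general position lie on a rational normal curve if suitable inner projections of them to the plane lie on conics; see \cite[Corollary 25]{BL}, \cite[Corollary 4]{CM}, and the related equations in \cite{CGMS}. We carry this out with $z$ as a parameter. The choice of coordinates and the shape of the $Q_{ij}$ also recall Petri's analysis of canonical curves \cite[Chapter III, \S 3]{ACGH}.

For (1) we start from the same two sources as \cite{HJP}, namely the known aCM case and the structure theory of Brodmann and Schenzel \cite{BS}. What has to be added is that the scroll which Brodmann and Schenzel construct around $X$ is totally real. We deduce this from the uniqueness of a ruling.

Section \ref{sec:prelim} lists the results we quote. Section \ref{sec:graph} contains the construction of $Y$ and the solution of the Lifting Problem. Section \ref{sec:main} treats $d=c+2$ and completes the proof of Theorem \ref{mainthm}.

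\section{Preliminaries}\label{sec:prelim}

Varieties are integral and defined over $\CC$, and $I(X)$ is the homogeneous ideal of $X$. If $X$ is totally real, then $I(X)$ is stable under complex conjugation. If $\Gamma$ is a set of coordinate points, then $I(\pi_\Gamma(X))$ consists of the members of $I(X)$ that do not involve the corresponding variables.

\begin{theorem}[General position theorem, {\cite[Chapter III, \S 1]{ACGH}}]\label{thm:gp}
There is a dense open set $G$ of $c$-planes in $\PP^r$ such that each $\Lambda\in G$ meets $X$ in $d$ distinct points, no $c+1$ of which lie on a hyperplane of $\Lambda$.
\end{theorem}

The reference treats curves, to which the statement reduces by Bertini's theorem. Besides \eqref{eq:star}, we use two known bounds on Pythagoras numbers.

\begin{theorem}\label{thm:upper}
Let $X$ be totally real. Then $\py(X)\leq n+2$ in each of these cases:
\begin{enumerate}[\rm (1)]
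\item $X$ is a divisor on a totally real variety of minimal degree \textup{(\cite{BPSV}, \cite[Theorem 1.1]{BSSV})};
\item $X$ is aCM and $d=c+2$ \textup{(\cite[Theorem 3.5]{CPSV}, \cite[Corollary 2.4]{BSSV})}.
\end{enumerate}
\end{theorem}

The next lemma is also contained in \cite{BSSV}. We include the short proof.

\begin{lemma}\label{lem:vmd}
If $X$ lies on a variety $Y$ of minimal degree and codimension $e$, then $\qp(X)\geq e$.
\end{lemma}

\begin{proof}
We may assume $e\geq 1$. Project $Y$ from a point $p\in Y$. If $Y$ is a cone with vertex $p$, the degree and the codimension do not change. Otherwise the codimension drops by one and the degree by at least one. In both cases the image has minimal degree. So for a linearly independent set $\Gamma\subset X$ with $|\Gamma|<e$, the variety $\pi_\Gamma(Y)$ has minimal degree and positive codimension. Such a variety lies on a quadric, and hence so does $\pi_\Gamma(X)$.
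\end{proof}

The rest of this section is needed only for $d=c+2$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{BS}}]\label{thm:BS}
If $d=c+2$ and $X$ is not aCM, then the normalization $\nu:\wX\to X$ is the projection of a variety $\wX\subset\PP^{r+1}$ of minimal degree from a point outside $\wX$.
\end{theorem}

\begin{notrem}\label{rem:scroll}
We use the following standard facts on rational normal scrolls, cones included; see \cite{EH} and \cite[Lectures 8, 9 and 19]{Harris}.
\begin{enumerate}[\rm (1)]
\item A $2\times k$ matrix of linear forms is \emph{$1$-generic} if no invertible row and column operations produce a zero entry. The scrolls of degree $k$ are the loci where such matrices have rank at most one, and they have codimension $k-1$. A scroll is the union of its \emph{rulings}, the linear spaces on which a nonzero combination of the two rows vanishes.
\item A variety of minimal degree whose degree is at least $5$ is a scroll.
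\item A surface scroll of degree at least $3$ contains at most one line other than its rulings. By taking general linear sections, an $n$-dimensional scroll of degree at least $3$ contains at most one $(n-1)$-plane other than its rulings. So exactly one $(n-1)$-plane of the scroll passes through a general point of it.
\end{enumerate}
\end{notrem}

\section{Varieties of degree at least $c+3$}\label{sec:graph}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:graph}
Suppose that $c\geq 2$, $d\geq c+3$ and $\qp(X)\geq c-1$. Then $X$ is a divisor on a variety $Y$ of minimal degree. If $X$ is totally real, then $Y$ can be taken totally real.
\end{theorem}

We first choose coordinates, with no assumption on $d$. Consider the linearly independent tuples $(p_1,\dots,p_c)\in X^c$ whose span $\Pi$ lies in some member of the set $G$ of Theorem \ref{thm:gp}. They form a nonempty open subset of $X^c$. Fix one, and take homogeneous coordinates
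\[
x=(x_1,\dots,x_c),\qquad z=(z_0,\dots,z_n)
\]
in which $p_i$ is the coordinate point of $x_i$. Thus $\Pi=\{z=0\}$. If $X$ is totally real, we take the points and the coordinates to be real.

\begin{lemma}\label{lem:roots}
A form $F\in I(X)$ is zero in each of these cases:
\begin{enumerate}[\rm (1)]
\item $F\in\CC[x_1,z]$, and $F$ has degree less than $d-c$ in $x_1$;
\item $d\geq c+3$, and $F=fx_i+gx_j+h$ with $f,g,h\in\CC[z]$ and $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in\CC^{n+1}$ be general. It suffices to show that $F(x,a)\in\CC[x]$ is zero. The $c$-plane $\Lambda$ spanned by $\Pi$ and $[0:a]$ belongs to $G$. Its hyperplane $\Pi$ therefore meets $X$ only in $p_1,\dots,p_c$, and the set
\[
\Gamma_a=\{x\in\CC^c \mid [x:a]\in X\}
\]
has $d-c$ elements. A polynomial of degree one involving only $k$ of the variables $x_1,\dots,x_c$ defines a hyperplane of $\Lambda$ through $c-k$ of the points $p_i$. So it vanishes at no more than $k$ points of $\Gamma_a$.

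Now $F(x,a)$ vanishes on $\Gamma_a$, so the case $k=2$ gives (2). The case $k=1$ shows that $x_1$ takes $d-c$ distinct values on $\Gamma_a$, which gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
\emph{Step 1: the quadrics.}
Let $1\leq i<j\leq c$. Since $\qp(X)>c-2$, the projection of $X$ from the points $p_k$ with $k\neq i,j$ lies on a quadric. That is, $I(X)$ contains a nonzero quadratic form $Q_{ij}\in\CC[x_i,x_j,z]$. The monomials $x_i^2$ and $x_j^2$ do not occur in it, because $p_i,p_j\in X$. The monomial $x_ix_j$ does occur, by Lemma \ref{lem:roots}(2). After scaling,
\begin{equation}\label{eq:Q}
Q_{ij}=x_ix_j+f_{ij}x_i+g_{ij}x_j+h_{ij},\qquad f_{ij},g_{ij}\in\CC[z]_1,\quad h_{ij}\in\CC[z]_2.
\end{equation}
If $X$ is totally real, we replace $Q_{ij}$ by its real part, which has the same shape and lies in $I(X)$.

\smallskip
\emph{Step 2: the variety $Y$.}
For $2\leq j\leq c$, write $Q_{1j}=A_jx_j-B_j$, where
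\[
A_j=x_1+g_{1j},\qquad B_j=-f_{1j}x_1-h_{1j}.
\]
In the open set $A_2\cdots A_c\neq 0$, the equations $Q_{12}=\dots=Q_{1c}=0$ define the isomorphic image of an open subset of $\PP^{n+1}$ under
\[
[x_1:z]\longmapsto\Big[x_1:\frac{B_2}{A_2}:\dots:\frac{B_c}{A_c}:z\Big].
\]
Let $Y$ be the closure of this image. It is irreducible of dimension $n+1$. It contains $X$, since none of the linear forms $A_j$ vanishes identically on $X$. If $X$ is totally real, the map above is real, so $Y$ is totally real.

\smallskip
\emph{Step 3: every $Q_{ij}$ vanishes on $Y$.}
This is clear for $i=1$. For $2\leq i<j$, the relations $A_ix_i=B_i$ and $A_jx_j=B_j$ show that $A_iA_jQ_{ij}$ agrees on $Y$ with the form
\[
P=B_iB_j+f_{ij}B_iA_j+g_{ij}A_iB_j+h_{ij}A_iA_j\in\CC[x_1,z].
\]
In particular $P\in I(X)$. The degree of $P$ in $x_1$ is at most $2<d-c$, so $P=0$ by Lemma \ref{lem:roots}(1). Hence $Q_{ij}\in I(Y)$.

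\smallskip
\emph{Step 4: the degree of $Y$.}
By \eqref{eq:Q}, the $Q_{ij}$ restrict on $\Pi\cong\PP^{c-1}$ to the monomials $x_ix_j$. These generate the ideal of the reduced set $\{p_1,\dots,p_c\}$, which lies on $Y$. By Step 3, the scheme $Y\cap\Pi$ therefore consists of exactly $c$ reduced points. As $Y$ and $\Pi$ have complementary dimensions, they meet transversally, and $\deg Y=c=\codim Y+1$. Finally, $Y$ is nondegenerate because it contains $X$.
\end{proof}

The same proof solves the Lifting Problem of \cite{HJP}, although we shall not need this.

\begin{corollary}\label{cor:lifting}
Let $c\geq 3$ and $d\geq c+3$. Suppose that the projection of $X$ from a general point of $X$ lies on an $(n+1)$-fold of minimal degree. Then $X$ also lies on one.
\end{corollary}

\begin{proof}
Choose $p_1,\dots,p_c$ so that the hypothesis applies to each of them. Given $i<j$, pick $k\neq i,j$. Lemma \ref{lem:vmd} gives $\qp(\pi_{p_k}(X))\geq c-2$. So the further projection from the $c-3$ points $p_l$ with $l\neq i,j,k$ lies on a quadric. This supplies the forms $Q_{ij}$, whose existence was the only use of $\qp(X)\geq c-1$ above.
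\end{proof}

\section{The main theorem}\label{sec:main}

It remains to find a totally real variety of minimal degree around a non-aCM variety with $d=c+2$. The scroll below is that of \cite[Theorem 1.4]{BS}. That it is totally real was first shown in \cite[Theorem 3.2]{HJP}, by means of syzygies.

\begin{proposition}\label{prop:amd}
Let $X$ be totally real and not aCM, with $c\geq 3$ and $d=c+2$. Then $X$ is a divisor on a totally real scroll.
\end{proposition}

\begin{proof}
Take $\nu:\wX\to X$ as in Theorem \ref{thm:BS}. Since $\deg\wX=d\geq 5$, the variety $\wX$ is the scroll of a $1$-generic $2\times d$ matrix. On $\wX$, the second row is $\varphi$ times the first, where $\varphi\in\CC(\wX)=\CC(X)$ is a nonconstant function whose fibres are the rulings. Row operations let us replace $\varphi$ by any M\"obius transform of it.

We first make $\varphi$ real. Complex conjugation on $X$ lifts to the normalization $\wX$, and its fixed points there are Zariski dense. It preserves degrees with respect to $\nu^*\mathcal O_X(1)$, so it permutes the $(n-1)$-planes of $\wX$. By \ref{rem:scroll}(3), it preserves the ruling through a general fixed point. Choose three such points, on distinct rulings, and arrange that $\varphi$ takes the values $0,1,\infty$ at them. Then $\varphi$ and its conjugate $\overline\varphi$ have the same zeros and poles, all simple, and both equal $1$ at the second point. Hence $\varphi=\overline\varphi$.

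Let $V$ be the space of linear forms on $\PP^r$, regarded as sections on $\wX$. It has codimension one in the space of linear forms on $\PP^{r+1}$. Put
\[
U=\{\ell\in V\mid \varphi\ell\in V\}.
\]
On the $d$-dimensional span of the first row, $\ell\in V$ and $\varphi\ell\in V$ are two linear conditions. So $\dim U\geq d-2=c$. Since $\varphi$ is real, $U$ is stable under conjugation. It thus contains linearly independent real forms $\ell_1,\dots,\ell_c$, and the forms $m_i=\varphi\ell_i\in V$ are real too. The matrix
\[
\begin{pmatrix}\ell_1&\cdots&\ell_c\\ m_1&\cdots&m_c\end{pmatrix}
\]
has rank at most one on $X$. It is $1$-generic, because $(\alpha+\beta\varphi)\ell\neq 0$ for nonzero $(\alpha,\beta)\in\CC^2$ and nonzero $\ell\in U$. So it defines a scroll $Y\supset X$ of codimension $c-1$. The rulings given by real combinations of the rows are real linear spaces, and their union is Zariski dense in $Y$. Therefore $Y$ is totally real.
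\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
In both parts $d\geq c+2$. In the coordinates of Section \ref{sec:graph}, a quadratic form in $I(X)\cap\CC[x_1,z]$ has no $x_1^2$ term, as $p_1\in X$. It is therefore zero by Lemma \ref{lem:roots}(1). So projection from $p_2,\dots,p_c$ leaves no quadric, and $\qp(X)\leq c-1$. With \eqref{eq:star} this gives
\begin{equation}\label{eq:sandwich}
n+2\leq r+1-\qp(X)\leq\py(X).
\end{equation}

(1) We have $\py(X)\leq n+2$. This is Theorem \ref{thm:upper}(2) if $X$ is aCM, and otherwise it follows from Proposition \ref{prop:amd} and Theorem \ref{thm:upper}(1). Hence both inequalities in \eqref{eq:sandwich} are equalities.

(2) Condition (ii) implies (i) by \eqref{eq:sandwich}. Condition (iii) implies (i) by Lemma \ref{lem:vmd} and the bound $\qp(X)\leq c-1$. If (i) holds, Theorem \ref{thm:graph} exhibits $X$ as a divisor on a totally real variety of minimal degree. This gives (iii), and it gives (ii) by Theorem \ref{thm:upper}(1) and \eqref{eq:sandwich}.
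\end{proof}

\begin{remark}
Part (1) fails for $c=2$: a real isomorphic projection of the Veronese surface to $\PP^4$ lies on no quadric. Part (2) fails for $d=c+2$: the surface $\nu_3(\PP^2)\subset\PP^9$ satisfies (i) and (ii), but lies on no threefold of minimal degree \cite[p.~151]{Green}.
\end{remark}

\end{document}
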